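\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper, left=2.8cm, right=2.8cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\title[Non-uniqueness for Keller-Segel without spectral theory]{Non-uniqueness for the Keller-Segel system\\ without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Keller-Segel, Self-similar solutions, Non-uniqueness.}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Luongo and Pappalettera that mild solutions of the parabolic-elliptic Keller-Segel system are not unique in $L^q(\R^n)$, for $n\in\{3,\dots,9\}$ and every $q\in[1,\frac n2)$. The same solutions give non-uniqueness in the critical space $L^{n/2,\infty}(\R^n)$. One explicit, compactly supported datum works for all $q$ and admits arbitrarily many solutions. The proof consists of a shooting argument and a single contraction in a weighted supremum norm.
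\end{abstract}

\maketitle

\section{Introduction}
A population of cells that diffuse and are attracted by a chemical of their own making can be described by the parabolic-elliptic Keller-Segel system \cite{JaLu92} for the density $c:[0,T]\times\R^n\to\R$:
\begin{align}\label{eq:KS}
\begin{dcases}
\partial_t c=\Delta c-\nabla\cdot(c\,v[c]),\\
v[c]=\nabla(-\Delta)^{-1}c=\nabla K\ast c.
\end{dcases}
\end{align}
Here $n\geq3$ and $K$ is the fundamental solution of $-\Delta$. We use the same notion of solution as \cite{LuPa26}.

\begin{defi}\label{def:mild}
Given $q\geq1$, $T>0$ and $c_0\in L^q(\R^n)$, we call $c\in C([0,T];L^q(\R^n))$ a mild $L^q$-solution with datum $c_0$ if it solves \eqref{eq:KS} in the sense of distributions and the identity
\begin{align}\label{eq:mild}
c(t)=e^{t\Delta}c_0-\int_0^t e^{(t-s)\Delta}\nabla\cdot\big(c(s)\,v[c(s)]\big)\,ds
\end{align}
holds in $L^q(\R^n)$ for all $t\in[0,T]$.
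\end{defi}

The symmetry $c\mapsto\lambda^2c(\lambda^2t,\lambda x)$ of \eqref{eq:KS} singles out the critical exponent $q=n/2$. For well-posedness at and above this exponent we refer to \cite{Ka99,KoSuYa12}. Below it, Luongo and Pappalettera \cite[Theorem 1.2]{LuPa26} proved that for $n\in\{3,\dots,9\}$ and each $q\in[1,n/2)$ some nontrivial datum has two distinct mild $L^q$-solutions. The purpose of this paper is to give a simple proof of their theorem, in a slightly stronger form.

Fix once and for all a smooth radial function $\chi:\R^n\to[0,1]$ with $\chi(x)=1$ for $|x|\leq1$ and $\chi(x)=0$ for $|x|\geq2$, and let
\begin{align}\label{eq:datum}
c_0(x):=\chi(x)\,\frac{2(n-2)}{|x|^2}
\end{align}
be the corresponding truncation of Chandrasekhar's singular steady state.

\begin{theorem}\label{thm:main}
Let $n\in\{3,\dots,9\}$ and let $k\geq2$ be an integer. There exist $T>0$ and $k$ distinct functions $c_1,\dots,c_k$ which, for every $q\in[1,n/2)$, are mild $L^q$-solutions of \eqref{eq:KS} on $[0,T]$ with the datum \eqref{eq:datum}.
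\end{theorem}

These solutions are bounded and continuous at each positive time, and the integral in \eqref{eq:mild} converges absolutely in $L^q(\R^n)$. They also give the critical non-uniqueness result \cite[Theorem 1.3]{LuPa26}.

\begin{theorem}\label{thm:critical}
The datum \eqref{eq:datum} belongs to $L^{n/2,\infty}(\R^n)$. The functions $c_1,\dots,c_k$ of Theorem \ref{thm:main} are weak solutions of \eqref{eq:KS} in $L^\infty([0,T];L^{n/2,\infty}(\R^n))$, and they converge to $c_0$ in the sense of distributions as $t\to0$.
\end{theorem}

The proof in \cite{LuPa26}, which is the only one we know of, carries out the program of Jia and \v{S}ver\'ak \cite{JiSv15}, as was done for the nonlinear heat equation in \cite{GlHoLaLu25}. It finds an expanding self-similar solution (an \emph{expander}) whose linearization is unstable, tunes the top eigenvalue to be small, builds a trajectory on the unstable manifold, and uses the smallness of the eigenvalue to localize. Our proof has no linearized operator, spectral analysis, or ancient solutions. It rests on two facts: many expanders have the same initial trace, and every expander can be localized, however unstable it may be. Both have precedents.

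Several expanders with a common trace are known to exist for the nonlinear heat equation \cite{SoWe03,Na06} and for the harmonic map flow \cite{GeRu11,BiBi11}, and this is also one of the scenarios proposed in \cite{JiSv15}. We use the familiar method of shooting and counting intersections with the singular steady state; for backward profiles of \eqref{eq:KS} see \cite{Br+99}. Expanders of \eqref{eq:KS} with trace strictly below $2(n-2)|x|^{-2}$ were constructed in \cite{BiKaWa23}. Large self-similar solutions also appear in \cite[Theorem 3]{Se05}, which we know only through \cite{BiKaWa23}, and we claim no priority for the existence of the profiles. The planar system and the Lyapunov function in Lemma \ref{lem:oscillation} are classical in the study of steady states, see \cite{JoLu73,BiHiNa94}. From \cite{LuPa26} we keep the limit of large central density and the Sturm comparison that produces the range $3\leq n\leq9$. Versions of \eqref{eq:profile} and \eqref{eq:energy}, and the integrating factor of Lemma \ref{lem:tails}, also occur there.

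As for localization, the smallness of the eigenvalue was avoided for the Navier-Stokes equations in \cite{HoWaYa25} by means of spectral projections; see also the gluing construction in \cite{ABC23}. Closer to our argument are \cite[Section 4]{Li26} and \cite{To26}, on the harmonic map flow and the nonlinear heat equation respectively, where a singular solution is cut off and then corrected by a contraction in physical variables. In those papers the cutoff error is exponentially small as $t\to0$, whereas here it is of order one. It is a standard idea from the theory of Fuchsian equations that a high power of $t$ absorbs a critically singular coefficient. The main point of this paper is to let that power depend on $x$, which takes care of the singularity, the cutoff error and the decay at infinity in one estimate.

\subsection{Overview of the arguments}
All densities in this paper are radial. If $f$ is radial and continuous, and $f(x)=O(|x|^{-2})$ at infinity, Newton's theorem states that
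\begin{align}\label{eq:Newton}
v[f](x)=-x\int_0^1\theta^{n-1}f(\theta x)\,d\theta .
\end{align}
Apart from this formula, we use only textbook facts about ODEs and the heat kernel. No result of the papers cited above enters the proofs.

\subsubsection{Expanders with a common trace}
We label the expanders by a parameter $\eps>0$, so that $U(t,0)=1/(2\eps t)$, and we count how often the mass function of $U$ crosses that of $2(n-2)|x|^{-2}$. This number can change only at values of $\eps$ for which the initial trace of $U$ is exactly $2(n-2)|x|^{-2}$. For $3\leq n\leq9$ it tends to infinity as $\eps\to0$, so there are infinitely many such values.

\subsubsection{Localization}
We look for a solution $c=\chi U+h$ with $h(0)=0$. The equation for $h$ has a drift of size $t^{-1/2}$ near the origin, with a large constant. Its source term, however, lives on the annulus $A=\{1\leq|x|\leq2\}$, whose influence on the origin is very weak for short times. We therefore solve the equation in the class
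\begin{align*}
|h(t,x)|\leq t^{N\dist(x,A)},\qquad N\gg1.
\end{align*}
Near the origin, time integration against this weight gains a factor that tends to zero as $N\to\infty$. Away from the origin the drift is bounded, and a short time interval is enough. Since $h$ is bounded, different expanders lead to different solutions.

\subsubsection{Final remarks}
The time $T$ in Theorem \ref{thm:main} depends on $k$. The solutions are nonnegative, see Remark \ref{rmk:positive}. The hypothesis $n\leq9$ enters only through Lemma \ref{lem:oscillation}. The spectral instability result \cite[Theorem 1.4]{LuPa26}, which is the main tool of that paper, is neither used nor reproved here.

\section{ODE analysis}\label{sec:ODE}
In this section we construct the expanders. We solve the profile equation in Section \ref{ssec:profile}, describe its solutions at infinity in Section \ref{ssec:tails}, and count zeros in Section \ref{ssec:zeros}. The outcome is the following.

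\begin{prop}\label{prop:expanders}
Let $n\in\{3,\dots,9\}$. There are numbers $\eps_1>\eps_2>\dots>0$, constants $C_j$, and radial classical solutions $U_j$ of \eqref{eq:KS} on $(0,\infty)\times\R^n$ such that
\begin{align*}
0<U_j(t,x)\leq\frac{C_j}{t+|x|^2},\qquad
U_j(t,0)=\frac1{2\eps_jt},\qquad
\lim_{t\to0}U_j(t,x)=\frac{2(n-2)}{|x|^2}\quad(x\neq0).
\end{align*}
\end{prop}

We write $X\lesssim Y$ when $X\leq CY$ for a constant $C$ whose value plays no role.

\subsection{Profiles of the expanders}\label{ssec:profile}
For $\eps>0$ and a profile $P=P(r)$, set
\begin{align}\label{eq:ansatz}
U(t,x):=\frac{P(|y|)}{2\eps t},\qquad y:=\frac{x}{\sqrt{2\eps t}},\qquad
m(r):=\int_0^1\theta^{n-1}P(\theta r)\,d\theta .
\end{align}
Then $rm'=P-nm$, that is $\nabla_y\cdot(ym)=P$, and \eqref{eq:Newton} gives $v[U]=-(2\eps t)^{-1/2}ym$. Hence
\begin{align*}
(2\eps t)^2\big(\Delta U-\nabla\cdot(Uv[U])-\partial_tU\big)
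&=\Delta_yP+\nabla_y\cdot(ymP)+\eps(2P+y\cdot\nabla_yP)\\
&=\nabla_y\cdot\big(\nabla_yP+ymP+\eps y(P-(n-2)m)\big).
\end{align*}
It is therefore enough to solve the first-order problem
\begin{align}\label{eq:profile}
P'=-r\big(mP+\eps(P-(n-2)m)\big),\qquad P(0)=1,
\end{align}
which we consider for all $\eps\in[0,1]$, including $\eps=0$.

For $r>0$ we also use the variables $z:=r^2m$ and $g:=r^2P$, with a subscript $\eps$ when needed. A dot stands for $r\frac{d}{dr}$, the derivative with respect to $\log r$. The equations for $m$ and $P$ become
\begin{align}\label{eq:system}
\dot z=g-(n-2)z,\qquad \dot g=(2-z)g-\eps r^2\dot z .
\end{align}
The singular steady state corresponds to $(z,g)\equiv(2,2(n-2))$. Differentiating the first equation, we get
\begin{align}\label{eq:second}
\ddot z+(n-2+\eps r^2)\dot z+g\,(z-2)=0,
\end{align}
or equivalently $\ddot z+(n-4+z+\eps r^2)\dot z+(n-2)z(z-2)=0$. Since $n\geq3$, wherever $z>0$ we have
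\begin{align}\label{eq:energy}
E:=\frac12\dot z^2+\frac{n-2}{3}(z+1)(z-2)^2\geq\frac12\dot z^2,\qquad
\dot E=-(n-4+z+\eps r^2)\dot z^2\leq(1-\eps r^2)\dot z^2 .
\end{align}

\begin{lemma}\label{lem:existence}
For every $\eps\in[0,1]$, problem \eqref{eq:profile} has a positive solution on $[0,\infty)$ with $P(|\cdot|)\in C^2(\R^n)$. The map $\eps\mapsto z_\eps$ is continuous from $[0,1]$ to $C^1([0,r_1])$ for every $r_1>0$, and all zeros of $z_\eps-2$ are simple.
\end{lemma}
\begin{proof}
We have $\sup_{[0,\delta]}|m|\leq\sup_{[0,\delta]}|P|$. So, for a small $\delta>0$ independent of $\eps$, the integrated form of \eqref{eq:profile} is a contraction on the closed ball of radius $2$ in $C([0,\delta])$, and its fixed point depends continuously on $\eps$. For $r\geq\delta$ the pair $(P,m)$ solves a regular ODE, and we extend it to its maximal interval. By \eqref{eq:profile}, $P$ is $C^1$ with $P'(0)=0$. Then $m$ is $C^1$ and $P$ is $C^2$, and so is $P(|\cdot|)$.

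As long as $P$ stays positive, so does $m$, and thus $P'\geq-r(m+\eps)P$. This differential inequality prevents $P$ from reaching zero. Hence $z>0$ for $r>0$, and \eqref{eq:energy} gives $\dot E\leq2E$. Consequently $z$, $\dot z$ and $g$ cannot blow up at a finite $r$, and the solution is global. The continuity statement follows from continuous dependence for ODEs and $z'=r(P-(n-2)m)$.

Finally, \eqref{eq:second} can be read as a linear homogeneous equation for $z-2$. A double zero would force $z\equiv2$, which contradicts $z(0)=0$.
\end{proof}

\subsection{Behavior at infinity}\label{ssec:tails}
For $\eps>0$ the damping term $\eps r^2\dot z$ makes $z$ converge quickly. For $\eps=0$, instead, $z$ keeps oscillating around $2$.

\begin{lemma}\label{lem:tails}
There is a continuous function $\ell:(0,1]\to\R$ such that $z_\eps(r)\to\ell(\eps)$ and $g_\eps(r)\to(n-2)\ell(\eps)$ as $r\to\infty$, uniformly for $\eps$ in compact subsets of $(0,1]$.
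\end{lemma}
\begin{proof}
Fix $\eps_0\in(0,1)$ and let $r_0:=\eps_0^{-1/2}$. All bounds below are uniform in $\eps\in[\eps_0,1]$. The value $E(r_0)$ is bounded by Lemma \ref{lem:existence}, and $E$ is nonincreasing on $[r_0,\infty)$ by \eqref{eq:energy}. So $z$, $\dot z$ and $g$ are bounded there, and \eqref{eq:second} gives $|\ddot z+\eps r^2\dot z|\lesssim1$. Multiplying by $e^{\eps r^2/2}$ and integrating, we find
\begin{align*}
|\dot z(r)|\lesssim e^{-\eps r^2/2}\Big(1+\int_{r_0}^re^{\eps\rho^2/2}\,\frac{d\rho}{\rho}\Big)\lesssim r^{-2},\qquad r\geq r_0 .
\end{align*}
For the last inequality, the range $\rho\leq r/2$ contributes an exponentially small term, and $1/\rho\leq4\rho/r^2$ on the remaining range. Thus $|z'|\lesssim r^{-3}$, so $z_\eps(r)$ converges uniformly in $\eps$ and its limit is continuous in $\eps$. The claim on $g=\dot z+(n-2)z$ follows.
\end{proof}

\begin{lemma}\label{lem:oscillation}
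If $n\in\{3,\dots,9\}$, then $z_0-2$ has infinitely many zeros.
\end{lemma}
\begin{proof}
For $\eps=0$ the system \eqref{eq:system} is autonomous, and
\begin{align*}
L:=\frac12(z-2)^2+g-2(n-2)\log g\qquad\text{satisfies}\qquad \dot L=-(n-2)(z-2)^2 .
\end{align*}
The sublevel sets of $L$ are compact subsets of $\{g>0\}$. By LaSalle's principle, the $\omega$-limit set of our orbit is a nonempty invariant subset of $\{\dot L=0\}=\{z=2\}$. On such a set $\dot z=0$, that is $g=2(n-2)$. Therefore $g_0(r)\to2(n-2)$ as $r\to\infty$. By \eqref{eq:second}, the function $Y:=r^{(n-2)/2}(z_0-2)$ solves $\ddot Y+VY=0$, where
\begin{align*}
V:=g_0-\frac{(n-2)^2}{4}\longrightarrow\frac{(n-2)(10-n)}{4}>0 .
\end{align*}
So $V\geq\mu^2$ for some $\mu>0$ and all large $r$. By Sturm's comparison theorem, $Y$ has a zero in every closed interval bounded by two consecutive large zeros of $\sin(\mu\log r)$.
\end{proof}

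\subsection{Proof of Proposition \ref{prop:expanders}}\label{ssec:zeros}
Let $Z(\eps)$ be the number of zeros of $z_\eps-2$. By Lemmas \ref{lem:existence} and \ref{lem:oscillation}, the function $z_0-2$ changes sign infinitely often, and hence $Z(\eps)\to\infty$ as $\eps\to0$.

We claim that $Z$ is finite and constant near any $\eps_*\in(0,1]$ with $\ell(\eps_*)\neq2$. Indeed, Lemma \ref{lem:tails} gives an $r_1$ such that $z_\eps\neq2$ on $[r_1,\infty)$ for all $\eps$ close to $\eps_*$. On $[0,r_1]$ the zeros of $z_{\eps_*}-2$ are simple and lie in the interior, so their number is finite and does not change under $C^1$-small perturbations.

If $\ell\neq2$ on some interval $(0,\eps_0)$, then $Z$ would be finite and constant on that interval, which is impossible. Hence $\ell(\eps_j)=2$ along a sequence $\eps_j$ strictly decreasing to $0$. Define $U_j$ by \eqref{eq:ansatz} with $\eps=\eps_j$. Since $g$ is bounded, $P(r)\lesssim(1+r^2)^{-1}$. This gives the upper bound on $U_j$ and justifies the use of \eqref{eq:Newton}. Finally, for $x\neq0$,
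\begin{align*}
U_j(t,x)=\frac1{|x|^2}\,g_{\eps_j}\Big(\frac{|x|}{\sqrt{2\eps_jt}}\Big)\longrightarrow\frac{2(n-2)}{|x|^2}\qquad\text{as }t\to0,
\end{align*}
which completes the proof. \qed

\section{Localization procedure}\label{sec:localization}
The expanders decay like $|x|^{-2}$, which is too slow for $L^q(\R^n)$ with $q<n/2$. The next proposition removes their tails. Its only quantitative hypothesis is a scale-invariant bound, with an arbitrary constant.

\begin{prop}\label{prop:localization}
Let $n\geq3$ and let $U$ be a radial classical solution of \eqref{eq:KS} on $(0,1)\times\R^n$. Assume that $|U(t,x)|\leq C_U(t+|x|^2)^{-1}$ and that $U_0(x):=\lim_{t\to0}U(t,x)$ exists for $x\neq0$. Then there are $T>0$ and $h\in C([0,T]\times\R^n)$, with $h(0)=0$ and $|h(t,x)|\leq e^{2-|x|}$, such that
\begin{align*}
c:=\chi U+h
\end{align*}
is a mild $L^q$-solution on $[0,T]$ with datum $\chi U_0$, for every $q\in[1,n/2)$.
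\end{prop}

We prove a linear estimate in Section \ref{ssec:weight} and the proposition in Section \ref{ssec:fixed}. The two theorems are deduced in Section \ref{ssec:end}.

\subsection{A weighted estimate for the heat kernel}\label{ssec:weight}
Let $G_t$ be the heat kernel, $A:=\{1\leq|x|\leq2\}$ and $d(x):=\dist(x,A)$. For $N\geq1$ and $0<t\leq1/e$ define
\begin{align*}
W(t,x):=t^{Nd(x)},\qquad b(t,x):=1+t^{-1/2}\,\mathbf 1_{\{|x|\leq1/2\}} .
\end{align*}
The following properties are immediate:
\begin{gather}
W=1\ \text{ on }A,\qquad W\leq e^{2-|x|},\qquad bW\leq2,\qquad \frac{|x|}{t+|x|^2}\leq2b,\label{eq:W1}\\
W(t,\theta x)\leq W(t,x)\qquad\text{for }|x|\leq2,\ \theta\in[0,1].\label{eq:W2}
\end{gather}

\begin{lemma}\label{lem:weight}
For every $\eta>0$ there are $N\geq1$ and $T\in(0,1/e]$ such that
\begin{align*}
\int_0^t\big(G_{t-s}+|\nabla G_{t-s}|\big)\ast(bW)(s)\,ds\leq\eta\,W(t)\qquad\text{on }\R^n,\text{ for all }t\in(0,T].
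\end{align*}
\end{lemma}
\begin{proof}
Given $N$, let $T$ be so small that $N|\log t|\leq t^{-1/2}$ on $(0,T]$, and let $0<s<t\leq T$. We have $W(s,y)=(s/t)^{Nd(y)}W(t,y)$, and $d(y)\geq1/2$ for $|y|\leq1/2$. Hence
\begin{align*}
(bW)(s,y)\leq\big(1+s^{-1/2}(s/t)^{N/2}\big)\,W(t,y).
\end{align*}
Since $d$ is $1$-Lipschitz,
\begin{align*}
W(t,y)\leq e^{N|\log t|\,|x-y|}\,W(t,x)\leq e^{|x-y|/\sqrt{t-s}}\,W(t,x).
\end{align*}
By scaling, $\int_{\R^n}(G_\tau+|\nabla G_\tau|)(y)\,e^{|y|/\sqrt\tau}dy\leq C_n\tau^{-1/2}$ for $0<\tau\leq1$, with $C_n$ depending only on $n$. So the left-hand side of the claimed inequality, divided by $W(t,x)$, is at most
\begin{align*}
C_n\int_0^t\frac{1+s^{-1/2}(s/t)^{N/2}}{\sqrt{t-s}}\,ds
=2C_n\sqrt t+C_n\int_0^1\frac{\sigma^{(N-1)/2}}{\sqrt{1-\sigma}}\,d\sigma .
\end{align*}
The last integral tends to $0$ as $N\to\infty$. It remains to choose first $N$ large and then $T$ small.
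\end{proof}

\subsection{Proof of Proposition \ref{prop:localization}}\label{ssec:fixed}
In this proof the implicit constants depend on $n$, $\chi$, $C_U$ (and on $q$ in Step 3), but never on $N$ or $T$.

\emph{Step 1: The cutoff error.}
Let $a:=\chi U$. The product rule and the equation for $U$ give
\begin{align}\label{eq:a}
\partial_ta-\Delta a=f-\nabla\cdot\big(a\,v[a]+R\big),
\end{align}
where
\begin{align*}
f:=U\big(\Delta\chi+v[U]\cdot\nabla\chi\big),\qquad R:=2U\nabla\chi+a\,v[U-a].
\end{align*}
Since $|U(t,\theta x)|\leq C_U\theta^{-2}(t+|x|^2)^{-1}$ for $\theta\in(0,1]$ and $n\geq3$, it follows from \eqref{eq:Newton} and \eqref{eq:W1} that
\begin{align}\label{eq:drift}
|x||a|+|v[a]|+|v[U]|\lesssim\frac{|x|}{t+|x|^2}\lesssim b .
\end{align}
The function $U-a$ vanishes for $|x|\leq1$, and by \eqref{eq:Newton} so does $v[U-a]$. Thus $f$ and $R$ are supported in $A$, where they are bounded uniformly in time. In particular,
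\begin{align}\label{eq:error}
|f|+|R|\lesssim W .
\end{align}

\emph{Step 2: The correction.}
By \eqref{eq:a}, the function $c=a+h$ solves \eqref{eq:KS} provided that
\begin{align}\label{eq:h}
\partial_th-\Delta h=\nabla\cdot Q(h)-f,\qquad Q(h):=R-h\,v[a]-a\,v[h]-h\,v[h].
\end{align}
Let $\mathcal B$ be the closed unit ball in the Banach space of continuous functions on $(0,T]\times\R^n$ that are radial in $x$ and have finite norm $\|h\|:=\sup|h|/W$. We look for a fixed point in $\mathcal B$ of
\begin{align*}
\Gamma h(t):=\int_0^te^{(t-s)\Delta}\big(\nabla\cdot Q(h)-f\big)(s)\,ds,
\end{align*}
where, as usual, $e^{\tau\Delta}\nabla\cdot F=\sum_i\partial_iG_\tau\ast F_i$. From \eqref{eq:Newton}, \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:drift} we obtain
\begin{align*}
|v[h]|\leq\|h\|\,|x|\int_0^1e^{2-\theta|x|}d\theta\leq e^2\|h\|,\qquad
|a\,v[h]|\leq|a|\,|x|\,W\|h\|\lesssim bW\|h\| .
\end{align*}
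In the second bound we used that $a$ vanishes for $|x|\geq2$. Together with \eqref{eq:drift} and \eqref{eq:error}, these bounds give a constant $C_*$, independent of $N$ and $T$, such that for all $h,\tilde h\in\mathcal B$
\begin{align*}
|f|+|Q(h)|\leq C_*\,bW,\qquad |Q(h)-Q(\tilde h)|\leq C_*\,bW\,\|h-\tilde h\| .
\end{align*}
We now take $N$ and $T$ from Lemma \ref{lem:weight} with $\eta=1/(2C_*)$, and conclude that
\begin{align*}
\|\Gamma h\|\leq\tfrac12,\qquad\|\Gamma h-\Gamma\tilde h\|\leq\tfrac12\|h-\tilde h\| .
\end{align*}
The function $\Gamma h$ is radial. It is a sum of space-time convolutions of the bounded functions $f$, $Q(h)$ with the kernels $G,\nabla G\in L^1((0,T)\times\R^n)$, so it is continuous on $[0,T]\times\R^n$ and vanishes at $t=0$. Hence $\Gamma$ is a contraction of $\mathcal B$. Its fixed point $h$ has these same properties, satisfies $|h|\leq e^{2-|x|}$, and solves \eqref{eq:h} in the sense of distributions. Therefore $c=a+h$ is a distributional solution of \eqref{eq:KS}.

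\emph{Step 3: The mild formulation.}
Let $q\in[1,n/2)$ and set $c(0):=a(0):=\chi U_0$. For $x\neq0$, both $a(t,x)$ and $c(t,x)$ are continuous in $t\in[0,T]$, and
\begin{align}\label{eq:majorant}
|a(t,x)|+|c(t,x)|\lesssim|x|^{-2}e^{-|x|/2}\in L^q(\R^n).
\end{align}
By dominated convergence, $a,c\in C([0,T];L^q(\R^n))$. Moreover $|v[a]|+|v[c]|\lesssim b\lesssim t^{-1/2}$, so that
\begin{align}\label{eq:flux}
\|a\,v[a](t)\|_{L^q}+\|c\,v[c](t)\|_{L^q}\lesssim t^{-1/2}.
\end{align}
For positive times, $a$ is a classical solution of \eqref{eq:a} with compact support in $x$. Thus, for $0<t_0<t\leq T$,
\begin{align*}
a(t)=e^{(t-t_0)\Delta}a(t_0)+\int_{t_0}^te^{(t-s)\Delta}\big(f-\nabla\cdot(a\,v[a]+R)\big)(s)\,ds .
\end{align*}
By \eqref{eq:error} and \eqref{eq:flux}, the $L^q$ norm of the integrand is $\lesssim(t-s)^{-1/2}s^{-1/2}$, which is integrable on $(0,t)$. We let $t_0\to0$ and add the identity $h=\Gamma h$. Since $a\,v[a]+R-Q(h)=c\,v[c]$, the result is \eqref{eq:mild} with datum $\chi U_0$, and the integral converges absolutely in $L^q(\R^n)$. \qed

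\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:critical}}\label{ssec:end}
Apply Proposition \ref{prop:localization} to the expanders $U_1,\dots,U_k$ of Proposition \ref{prop:expanders}, and let $T$ be the smallest of the resulting times. We obtain functions $c_j=\chi U_j+h_j$ which, for all $q\in[1,n/2)$, are mild $L^q$-solutions on $[0,T]$ with the datum \eqref{eq:datum}. Since $h_j$ is bounded,
\begin{align*}
\lim_{t\to0}t\,c_j(t,0)=\frac1{2\eps_j}.
\end{align*}
These limits are distinct, and each $c_j(t)$ is continuous for $t>0$. Hence $c_1(t),\dots,c_k(t)$ are distinct elements of $L^q(\R^n)$ for all small $t>0$. This proves Theorem \ref{thm:main}.

By \eqref{eq:majorant}, the functions $c_0$ and $c_j(t)$ are bounded by a fixed multiple of $|x|^{-2}\in L^{n/2,\infty}(\R^n)$. Taking $q=1$, we see that $c_j\,v[c_j]\in L^1((0,T)\times\R^n)$ by \eqref{eq:flux}, and that $c_j(t)\to c_0$ in $L^1(\R^n)$ as $t\to0$. This proves Theorem \ref{thm:critical}. \qed

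\begin{rmk}\label{rmk:positive}
Although Definition \ref{def:mild} does not require it, each $c=c_j$ is nonnegative. Fix $t_0\in(0,T)$. On $[t_0,T]$, both $c$ and $v=v[c]$ are bounded in $L^2\cap L^\infty$; for $v$ we use $|v|\lesssim|x|^{1-n}\|c\|_{L^1}$. The energy estimate for the heat equation then gives $c\in L^2_tH^1_x$ and $\partial_tc\in L^2_tH^{-1}_x$ on this interval. Let $\beta\in C^{1,1}(\R)$ vanish on $[0,\infty)$ and satisfy $\beta''=\delta^{-1}\mathbf 1_{(-\delta,0)}$. Then
\begin{align*}
\frac{d}{dt}\int_{\R^n}\beta(c)\,dx=\int_{\R^n}\beta''(c)\big(c\,v\cdot\nabla c-|\nabla c|^2\big)\,dx\leq\frac\delta4\|v\|_{L^2}^2 .
\end{align*}
Letting $\delta\to0$, we find that the negative part of $c$ satisfies $\|c_-(t)\|_{L^1}\leq\|c_-(t_0)\|_{L^1}$. The right-hand side tends to zero with $t_0$, because $c(t_0)\to c_0\geq0$ in $L^1(\R^n)$.
\end{rmk}

\begin{thebibliography}{GHLL25}

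\bibitem[ABC23]{ABC23}
D.~Albritton, E.~Bru\`e, and M.~Colombo.
Gluing non-unique Navier-Stokes solutions.
\emph{Ann. PDE}, 9, 2023. arXiv:2209.03530.

\bibitem[BB11]{BiBi11}
P.~Biernat and P.~Bizo\'n.
Shrinkers, expanders, and the unique continuation beyond generic blowup in the heat flow for harmonic maps between spheres.
\emph{Nonlinearity}, 24, 2011. arXiv:1101.0713.

\bibitem[BHN94]{BiHiNa94}
P.~Biler, D.~Hilhorst, and T.~Nadzieja.
Existence and nonexistence of solutions for a model of gravitational interaction of particles, II.
\emph{Colloq. Math.}, 67:297--308, 1994.

\bibitem[BKW23]{BiKaWa23}
P.~Biler, G.~Karch, and H.~Wakui.
Large self-similar solutions of the parabolic-elliptic Keller-Segel model.
\emph{Indiana Univ. Math. J.}, 72, 2023. arXiv:2001.02571.

\bibitem[BCK$^+$99]{Br+99}
M.~P. Brenner, P.~Constantin, L.~P. Kadanoff, A.~Schenkel, and S.~C. Venkataramani.
Diffusion, attraction and collapse.
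\emph{Nonlinearity}, 12:1071--1098, 1999.

\bibitem[GR11]{GeRu11}
P.~Germain and M.~Rupflin.
Selfsimilar expanders of the harmonic map flow.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28, 2011. arXiv:1010.6259.

\bibitem[GHLL25]{GlHoLaLu25}
I.~Glogi\'c, M.~Hofmanov\'a, T.~Lange, and E.~Luongo.
Non-uniqueness of mild solutions to supercritical heat equations.
arXiv:2501.17032, 2025.

\bibitem[HWY25]{HoWaYa25}
T.~Y. Hou, Y.~Wang, and C.~Yang.
Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation.
arXiv:2509.25116, 2025.

\bibitem[JL92]{JaLu92}
W.~J\"ager and S.~Luckhaus.
On explosions of solutions to a system of partial differential equations modelling chemotaxis.
\emph{Trans. Amer. Math. Soc.}, 329:819--824, 1992.

\bibitem[J\v{S}15]{JiSv15}
H.~Jia and V.~\v{S}ver\'ak.
Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?
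\emph{J. Funct. Anal.}, 268:3734--3766, 2015.

\bibitem[JL73]{JoLu73}
D.~D. Joseph and T.~S. Lundgren.
Quasilinear Dirichlet problems driven by positive sources.
\emph{Arch. Rational Mech. Anal.}, 49:241--269, 1973.

\bibitem[Kar99]{Ka99}
G.~Karch.
Scaling in nonlinear parabolic equations.
\emph{J. Math. Anal. Appl.}, 234:534--558, 1999.

\bibitem[KSY12]{KoSuYa12}
H.~Kozono, Y.~Sugiyama, and Y.~Yahagi.
Existence and uniqueness theorem on weak solutions to the parabolic-elliptic Keller-Segel system.
\emph{J. Differential Equations}, 253:2295--2313, 2012.

\bibitem[Li26]{Li26}
X.~Li.
Existence of expanding harmonic map flows to hemispheres.
arXiv:2602.08932, 2026.

\bibitem[LP26]{LuPa26}
E.~Luongo and U.~Pappalettera.
Spectral instability and non-uniqueness for the Keller-Segel system.
arXiv:2605.13592, 2026.

\bibitem[Nai06]{Na06}
Y.~Naito.
An ODE approach to the multiplicity of self-similar solutions for semi-linear heat equations.
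\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 136:807--835, 2006.

\bibitem[Sen05]{Se05}
T.~Senba.
Blowup behavior of radial solutions to J\"ager-Luckhaus system in high dimensional domains.
\emph{Funkcial. Ekvac.}, 48:247--271, 2005.

\bibitem[SW03]{SoWe03}
P.~Souplet and F.~B. Weissler.
Regular self-similar solutions of the nonlinear heat equation with initial data above the singular steady state.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20:213--235, 2003.

\bibitem[Tor26]{To26}
B.~T. Torebek.
Nonuniqueness and failure of positivity preservation for doubly critical semilinear heat equations.
arXiv:2610.40315, 2026.

\end{thebibliography}

\end{document}
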